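\documentclass[12pt,leqno,twoside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Newton interpolation and Massey products]{Newton interpolation, Massey products \\ and Jordan blocks of Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Liu--Maxim--Wang which determines, over any field, the size of the largest Jordan block with eigenvalue $1$ of an Alexander module in terms of Massey products. Newton's interpolation formula identifies the defining systems of these products with the cocycles on the infinite cyclic cover that are killed by a power of $t-1$. The products themselves then become values of the connecting map in the Milnor sequence. The argument needs no spectral sequence, completion or local system, and it counts the Jordan blocks of every size.
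\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jordan blocks and Massey products}

Throughout, $\K$ is a field, $X$ is a connected finite CW complex, and $X^\nu\to X$ is the infinite cyclic cover determined by an epimorphism $\nu\colon \pi_1(X)\twoheadrightarrow\Z$. Write $t$ for the deck transformation corresponding to $1\in\Z$, and put $s=t-1$. The {\it Alexander module} $H_i(X^\nu,\K)$ is finitely generated over the principal ideal domain $R=\K[t^{\pm1}]$, so it decomposes as
\begin{equation}\label{eq decomposition}
H_i(X^\nu,\K)\cong P\oplus R/(s^{m_1})\oplus\cdots\oplus R/(s^{m_r}),
\end{equation}
where $s$ is injective on $P$ and all $m_a\geq1$. The summand $R/(s^{m_a})$ is a {\it Jordan block of size} $m_a$, and the sum of these blocks is the {\it eigenvalue $1$ part} of the module.

The link between such blocks and Massey products was first found for mapping tori, by Fern\'andez--Gray--Morgan \cite{FGM}. In the same setting, Bazzoni--Fern\'andez--Mu\~noz \cite{BFM} produced a nonzero triple product from a block of size $2$. Papadima--Suciu \cite[Section 9]{PS10} studied the blocks by means of their equivariant spectral sequence. For compact manifolds and $\K=\C$, Pajitnov \cite[Theorem 5.1]{Paj17} expressed the maximal block size through products of the form $\langle\nu,\ldots,\nu,\omega\rangle$, building on his work with Kohno \cite{KP}.

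The case of an arbitrary field is due to Liu--Maxim--Wang \cite{LMW}. They represent $\nu$ by a simplicial $1$-cocycle $\eta$ pulled back from the circle, and consider the Massey products $\langle[\eta],\ldots,[\eta],\omega\rangle$ {\it associated to $\eta$}. The {\it length} of such a product is its number of entries, and the product is {\it on degree $i$} if $\omega\in H^i(X,\K)$. The cocycle is recalled in Section \ref{sec2}, and the products in Definition \ref{def Massey}. Our purpose is to give an elementary proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LMW}}]\label{thm main}
Let $i\geq0$, and let $\ell$ be the greatest length of a nonzero Massey product on degree $i$ associated to $\eta$. Then the largest Jordan block in the eigenvalue $1$ part of $H_i(X^\nu,\K)$ has size $\ell-1$. Consequently, if all these products of length at least $3$ vanish, on every degree, then $t$ acts semi-simply on the eigenvalue $1$ part of $H_*(X^\nu,\K)$.
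\end{theorem}

If there is no nonzero product on degree $i$ we set $\ell=1$, and the assertion is that there is no block.

\subsection{The Milnor sequence}

We obtain Theorem \ref{thm main} from a formula for the products. Recall the exact sequence of Milnor \cite{Mil},
\begin{equation}\label{eq Milnor}
\cdots\to H^i(X^\nu,\K)\xrightarrow{\ s\ }H^i(X^\nu,\K)\xrightarrow{\ \partial\ }H^{i+1}(X,\K)\to\cdots.
\end{equation}
For fixed $i$, let $M_k\subseteq H^{i+1}(X,\K)$ be the space of all values of the products of length $k+1$ on degree $i$ associated to $\eta$, and set $M_0=0$.

\begin{theorem}\label{thm formula}
For all $i,k\geq0$ we have
\[
M_k=\partial\big(\ker\{s^k\colon H^i(X^\nu,\K)\to H^i(X^\nu,\K)\}\big).
\]
The dimension of this space is the number of Jordan blocks of size at most $k$ in \eqref{eq decomposition}.
\end{theorem}

The idea is that a cochain on $X^\nu$ killed by $s^k$ has vanishing $k$-th differences along each orbit of $t$. By Newton's formula it is determined by $k$ coefficients, which are cochains on $X$. The cochain is closed exactly when these coefficients form a defining system, and $\partial$ then computes the value of the system.

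The earlier proofs go through spectral sequences. In \cite{LMW}, the chains of $X^\nu$ modulo powers of $s$ are compared, simplex by simplex, with a twisted complex on $X$. One then dualizes, passes to the limit over $\K[[s]]$, identifies the differentials of the resulting spectral sequence with Massey products, and splits the completed complex into elementary ones. The proof in \cite{Paj17} combines an isomorphism of two spectral sequences from \cite{KP} with a comparison of exact couples. Here we use the ordinary cochains of $X^\nu$, on which $s$ is surjective. The comparison of complexes then reduces to Pascal's rule on an edge, and surjectivity lets us pass directly from cochains to cohomology, with no limit and no spectral sequence.

Several ingredients have precedents. Proposition \ref{prop Newton} takes over the role of \cite[Proposition 2.2]{LMW}; a related deformation complex was used by Farber \cite{Far}. Defining systems made of binomial coefficients occur in Galois cohomology in the work of Sharifi \cite{Sha}, and Lam--Liu--Sharifi--Wake--Wang \cite{LLSWW} interpret their values as connecting maps for the powers of an augmentation ideal. The expansion of functions killed by iterated deck differences as polynomials with periodic coefficients is familiar from Floquet theory, see, e.g., \cite{KuP}. Finally, the decomposition \eqref{eq decomposition} is used much as in \cite{Paj17}, and the number of blocks of each size can also be read off from the spectral sequences of \cite{PS10,LMW}.

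The whole proof is in Sections \ref{sec2} and \ref{sec3}. Section \ref{sec4} discusses the hypotheses and two extensions.

\section{Cochains on the infinite cyclic cover}\label{sec2}

In this section we describe the cochains on $X^\nu$ that are killed by a power of $s$. Cochains are simplicial, with arbitrary support, and take values in $\K$ unless they are called integral. Cup products are given by the usual front face and back face formula.

We begin with the cocycle $\eta$ of \cite[Section 2]{LMW}. Up to homotopy equivalence, $X$ is a finite simplicial complex and $\nu$ is induced by a simplicial map $f$ to a triangulated oriented circle. Each simplex is mapped to a vertex or onto an edge. We order its vertices in the positive direction of the circle, breaking ties by a fixed total order, and we lift these orderings to $X^\nu$. Let $\eta$ be the pullback under $f$ of the cochain dual to one positively oriented edge. We will use only that
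\begin{equation}\label{eq eta}
\text{$\eta$ is an integral cocycle representing $\nu$, equal to $0$ or $1$ on each ordered edge.}
\end{equation}
The two values of $\eta$ on consecutive edges of an ordered triangle add up to at most $1$, so $\eta\cup\eta=0$. We keep the notation $\eta$ after passing to $\K$-coefficients or pulling back to $X^\nu$.

The integral cocycle $\eta$ vanishes on all loops in $X^\nu$, and its sum along a path from a vertex $v$ to $tv$ is $1$. Hence there is an integer valued function $h$ on the vertices of $X^\nu$ such that
\begin{equation}\label{eq height}
h(w)-h(v)=\eta(\langle v,w\rangle)\ \text{ for each edge }\langle v,w\rangle,\qquad h(tv)=h(v)+1.
\end{equation}

Let $t$ act on $C^*(X^\nu)$ by $(tb)(\sigma)=b(t\sigma)$, and identify $C^*(X)$ with the subalgebra of invariant cochains. Given a cochain $c$, the equation $b(t\sigma)-b(\sigma)=c(\sigma)$ can be solved for $b$ recursively, in both directions, along each orbit of simplices. So we have a short exact sequence of complexes
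\begin{equation}\label{eq ses}
0\to C^*(X)\to C^*(X^\nu)\xrightarrow{\ s\ }C^*(X^\nu)\to0.
\end{equation}
Its long exact sequence is \eqref{eq Milnor}. Thus $\partial[z]=[\delta b]$ whenever $z$ is a cocycle and $sb=z$.

For $j\geq0$, define $e_j\in C^0(X^\nu)$ by $e_j(v)=\binom{h(v)}{j}$, and put $e_{-1}=0$. Here $\binom nj=n(n-1)\cdots(n-j+1)/j!$ is an integer for every $n\in\Z$, so $e_j$ makes sense over any field. For $\alpha_1,\ldots,\alpha_k\in C^i(X)$, consider the {\it Newton sum}
\[
N(\alpha_1,\ldots,\alpha_k)=e_{k-1}\cup\alpha_1+\cdots+e_1\cup\alpha_{k-1}+\alpha_k\ \in C^i(X^\nu),
\]
which is $0$ when $k=0$.

\begin{prop}\label{prop Newton}
For $k\geq1$ we have
\begin{align}
sN(\alpha_1,\ldots,\alpha_k)&=N(\alpha_1,\ldots,\alpha_{k-1}),\label{eq s}\\
\delta N(\alpha_1,\ldots,\alpha_k)&=N(\delta\alpha_1,\ \delta\alpha_2+\eta\cup\alpha_1,\ \ldots,\ \delta\alpha_k+\eta\cup\alpha_{k-1}).\label{eq delta}
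\end{align}
Moreover, in every degree $i$, the map $N$ is a linear isomorphism from $C^i(X)^{\oplus k}$ onto the kernel of $s^k$ on $C^i(X^\nu)$.
\end{prop}

\begin{proof}
Pascal's rule $\binom{n+1}{j}-\binom nj=\binom n{j-1}$ and \eqref{eq height} give
\begin{equation}\label{eq Pascal}
se_j=e_{j-1}\qquad\text{and}\qquad\delta e_j=e_{j-1}\cup\eta.
\end{equation}
For the second identity, note that on an ordered edge $\langle v,w\rangle$ both sides are $0$ if $h(w)=h(v)$, and both are $\binom{h(v)}{j-1}$ if $h(w)=h(v)+1$. Since $t$ is multiplicative and fixes each $\alpha_j$, the first identity gives \eqref{eq s}. The second one and the Leibniz rule give
\[
\delta(e_j\cup\alpha)=e_j\cup\delta\alpha+e_{j-1}\cup\eta\cup\alpha,
\]
and hence \eqref{eq delta}.

By \eqref{eq s}, $s^k$ kills every Newton sum with $k$ entries. Conversely, suppose that $s^kb=0$. By induction on $k$, starting from the trivial case $k=0$, we have $sb=N(\alpha_1,\ldots,\alpha_{k-1})$ for unique $\alpha_1,\ldots,\alpha_{k-1}$. By \eqref{eq s}, these must be the first $k-1$ entries of any Newton sum equal to $b$, and then the last entry must be $\alpha_k=b-N(\alpha_1,\ldots,\alpha_{k-1},0)$. This cochain is killed by $s$, so it does lie in $C^i(X)$.
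\end{proof}

\section{The Milnor sequence and Massey products}\label{sec3}

We now fix $i\geq0$ and recall the products of \cite[Definitions 3.3 and 3.4]{LMW}.

\begin{defn}\label{def system}
Let $k\geq1$. A {\it defining system} for $\omega\in H^i(X,\K)$ is a sequence $(\alpha_1,\ldots,\alpha_k)$ in $C^i(X)$ satisfying
\[
\delta\alpha_1=0,\qquad[\alpha_1]=\omega,\qquad\delta\alpha_j+\eta\cup\alpha_{j-1}=0\quad(2\leq j\leq k).
\]
Since $\eta\cup\eta=0$, the cochain $\eta\cup\alpha_k$ is closed, and we call its class the {\it value} of the system. The values of all defining systems with $k$ entries, for all $\omega$, form a subspace $M_k\subseteq H^{i+1}(X,\K)$. We set $M_0=0$.
\end{defn}

The systems with $\alpha_1=0$ are the systems with $k-1$ entries preceded by a zero, so their values make up $M_{k-1}$. In particular, $M_{k-1}\subseteq M_k$. A system with $\alpha_1=\delta c$ is brought to this form by subtracting the first $k$ terms of $(\delta c,\eta\cup c,0,0,\ldots)$, which form a system of value $0$. Therefore the values of the systems for a given $\omega$, if there are any, form a coset of $M_{k-1}$.

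\begin{defn}\label{def Massey}
This coset $\langle[\eta],\omega\rangle_k\in M_k/M_{k-1}$ is the {\it Massey product} $\langle[\eta],\ldots,[\eta],\omega\rangle$ {\it of length $k+1$ on degree $i$ associated to $\eta$}.
\end{defn}

Thus there is a nonzero product of length $k+1$ on degree $i$ if and only if $M_k\neq M_{k-1}$.

\begin{proof}[Proof of Theorem \ref{thm formula}]
We may assume that $k\geq1$. By Proposition \ref{prop Newton}, the map $N$ identifies the defining systems with $k$ entries with the $i$-cocycles on $X^\nu$ killed by $s^k$. For such a system, put $b=N(\alpha_1,\ldots,\alpha_k,0)$. Then \eqref{eq s} and \eqref{eq delta} give
\[
sb=N(\alpha_1,\ldots,\alpha_k)\qquad\text{and}\qquad\delta b=N(0,\ldots,0,\eta\cup\alpha_k)=\eta\cup\alpha_k,
\]
that is,
\begin{equation}\label{eq value}
\partial[N(\alpha_1,\ldots,\alpha_k)]=[\eta\cup\alpha_k].
\end{equation}
On the other hand, every cohomology class $[z]$ killed by $s^k$ contains a cocycle killed by $s^k$. Indeed, if $s^kz=\delta c$, then $c=s^kc'$ for some $c'$ by \eqref{eq ses}, and $z-\delta c'$ is such a cocycle. This proves that $M_k=\partial(\ker s^k)$.

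To find the dimension, take the $\K$-linear dual of \eqref{eq decomposition}:
\[
H^i(X^\nu,\K)=P^*\oplus V_1\oplus\cdots\oplus V_r.
\]
Here $s$ is surjective on $P^*$, being the transpose of an injection, and it acts on $V_a$ as a single nilpotent Jordan block of size $m_a$. By \eqref{eq Milnor}, we have $\ker\partial=P^*\oplus sV_1\oplus\cdots\oplus sV_r$, so $\partial V_1,\ldots,\partial V_r$ are linearly independent lines. The kernel of $s^k$ on $V_a$ is all of $V_a$ if $m_a\leq k$, and it lies in $sV_a$ otherwise. Hence $M_k=\bigoplus_{m_a\leq k}\partial V_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm formula}, the number of blocks of size $k$ is $\dim_\K M_k/M_{k-1}$. So there is a block of size $k$ if and only if there is a nonzero product of length $k+1$ on degree $i$. Both assertions follow.
\end{proof}

\begin{rmk}
Sign and ordering conventions do not affect the result. The substitution $\alpha_j\mapsto(-1)^{j-1}\alpha_j$ turns our equations into $\delta\alpha_j=\eta\cup\alpha_{j-1}$, as in \cite{KP,Paj17}, and it shows that $\eta$ and $-\eta$ give the same spaces $M_k$. For any vertex orderings preserved by $f$, such as the total orderings mentioned in \cite{LMW}, the values of $\eta$ on ordered edges lie either in $\{0,1\}$ or in $\{0,-1\}$. In the second case \eqref{eq eta} holds for $-\eta$ and $-\nu$. Replacing $\nu$ by $-\nu$ replaces $s$ by $-t^{-1}s$, which leaves the block sizes unchanged.
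\end{rmk}

\section{Choice of cocycle. Other eigenvalues}\label{sec4}

In Theorem \ref{thm main}, as in the proof given in \cite{LMW}, the cocycle $\eta$ comes from the integral class $\nu$, and vanishing of a product is meant in the sense of Definition \ref{def Massey}. The following example shows that both points matter. For $n=3$ it is the example of Suciu \cite[Section 1.1]{Suc}.

\begin{ex}
Let $X=S^1\times(S^1\vee S^1)$, and let $\nu_n$ take the values $n,1,1$ on the three circles. The cellular chain complex of $X^{\nu_n}$ is the tensor product over $R$ of $R\xrightarrow{t^n-1}R$ and $R^2\xrightarrow{(s,\,s)}R$, so
\[
H_1(X^{\nu_n},\K)\cong R/(t^n-1)\oplus R/(s).
\]
Over $\F_p$, the largest block has size $1$ for $\nu_0$ and size $p$ for $\nu_p$, although these two classes agree in $H^1(X,\F_p)$. So $\eta$ cannot be replaced by an arbitrary square-zero cocycle representing the image of $\nu$ in $H^1(X,\K)$.

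The hypothesis in the last sentence of Theorem \ref{thm main} certainly holds if no classical Massey product of length at least $3$ contains a nonzero class. It is not enough that each of them contain zero. Indeed, as Suciu observes, this $X$ is formal over $\F_3$, while $\nu_3$ gives a block of size $3$.
\end{ex}

On the other hand, every {\it integral} cocycle $\eta$ representing $\nu$ can be used, provided that one takes the binomial defining systems of \cite{Sha,LLSWW}. For $l\geq1$, let $\eta_l\in C^1(X)$ take the value $\binom{\eta(\gamma)}{l}$ on an ordered edge $\gamma$. In Definition \ref{def system}, replace the equations and the value by
\begin{equation}\label{eq general}
\delta\alpha_j+\sum_{l=1}^{j-1}\eta_l\cup\alpha_{j-l}=0\quad(1\leq j\leq k)\qquad\text{and}\qquad\Big[\sum_{l=1}^{k}\eta_l\cup\alpha_{k+1-l}\Big].
\end{equation}
Under \eqref{eq eta} we have $\eta_l=0$ for $l\geq2$, and nothing changes.

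\begin{prop}
With the defining systems \eqref{eq general}, Theorems \ref{thm main} and \ref{thm formula} hold for every integral $1$-cocycle $\eta$ representing $\nu$.
\end{prop}

\begin{proof}
Define $h$, $e_j$ and $N$ as before. By Vandermonde's identity, the second formula in \eqref{eq Pascal} becomes $\delta e_j=\sum_{l=1}^je_{j-l}\cup\eta_l$. So the $j$-th entry on the right of \eqref{eq delta} becomes the left side of the $j$-th equation in \eqref{eq general}, and the rest of Proposition \ref{prop Newton} is unchanged. For a defining system we get $\delta N(\alpha_1,\ldots,\alpha_k,0)=\sum_{l=1}^k\eta_l\cup\alpha_{k+1-l}$. This cochain is therefore closed, and its class is $\partial[N(\alpha_1,\ldots,\alpha_k)]$, as in \eqref{eq value}. The indeterminacy is still $M_{k-1}$, because the system with Newton sum $\delta N(c,0,\ldots,0)$ has first entry $\delta c$ and value $0$. The remaining steps in Section \ref{sec3} do not involve $\eta$.
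\end{proof}

\begin{rmk}
Let $\lambda\in\K^*$, and redefine $s$ as $\lambda^{-1}t-1$. This operator is again surjective on $C^*(X^\nu)$. Its kernel consists of the cochains $\alpha$ with $t\alpha=\lambda\alpha$, which form the cochain complex of $X$ with coefficients in a rank one local system $L_\lambda$. For such $\alpha$ we still have $s(e_j\cup\alpha)=e_{j-1}\cup\alpha$. So Proposition \ref{prop Newton} and Section \ref{sec3} apply with $C^*(X,L_\lambda)$ in place of $C^*(X)$, and the Jordan blocks with eigenvalue $\lambda$ are counted by the products $\langle[\eta],\omega\rangle_k$ with $\omega\in H^i(X,L_\lambda)$. This is the analogue over an arbitrary field of \cite[Theorem 5.1(1)]{Paj17}.
\end{rmk}

\end{document}
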